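# A Linear Bound for Tubes Around Fewnomial Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of a tube around a real algebraic hypersurface is bounded in terms of the degree. For sums of exponentials the degree should be replaced by the number of terms. The bounds of this type obtained from Khovanskii's theory grow exponentially with a power of that number.

We show that the true dependence is linear, for all coefficients and all real parts of the exponents. The constant in our tube estimate is absolute, and the estimate is sharp in every dimension up to this constant. We deduce bounds for the covering numbers of sub-level sets, and a Turán–Nazarov inequality on discrete sets whose density threshold has optimal order in the number of terms.

## 1. Introduction

Descartes' rule of signs controls the real zeros of a function of one variable through the number of its terms. One of its forms is the following:

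*A nonzero sum $\sum_{j=1}^k c_je^{\lambda_jt}$ with real $c_j,\lambda_j$ has at most $k-1$ real zeros. Hence the points within distance $\varepsilon$ of these zeros form a set of length at most $2(k-1)\varepsilon$.*

Khovanskii [6] extended the first statement to systems in several variables. His bound and its improvement by Bihan and Sottile [2] are exponential in the square of the number of terms. Whether a polynomial bound holds in each fixed dimension is a well-known question going back to Kushnirenko. Such bounds are known for special systems [7]; for random systems see [4].

This paper concerns the second statement. For polynomials of a given degree, its analogues in several variables are the tube estimates of Wongkew [15], Lotz [9] and Basu–Lerario [1], and Vitushkin's bound on covering numbers [13]. Their proofs count the solutions of auxiliary systems of equations.

Friedland and Yomdin [5] carried this method over to exponential polynomials with $k$ exponents. Their constants do not depend on the real parts of the exponents, but they contain the factor $2^{2\kappa^2}$, where $\kappa=k(k+1)/2$. Recently Lezeau and Lotz [8] bounded tubes around Pfaffian hypersurfaces in terms of the Pfaffian format.

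For one variable, the authors of [5] expressed the expectation that the constant coming from Khovanskii's theorem can be greatly reduced. In that case a reduction can be extracted from the work of Voorhoeve [14]. In several variables the counting method runs into Kushnirenko's question, and the following problem remains:

*Are the tube volumes and the covering numbers associated with an exponential polynomial bounded polynomially in the number of its terms, uniformly in the coefficients and in the real parts of the exponents?*

We answer this affirmatively, with a linear bound.

**Definition 1.1.** An *exponential polynomial* is a function
$$f(z)=\sum_{j=1}^k p_j(z)e^{\lambda_j\cdot z},\qquad z\in\mathbb C^n,$$
where the $\lambda_j\in\mathbb C^n$ are distinct and the $p_j$ are nonzero complex polynomials. Its *order* is $m=\sum_j(\deg p_j+1)$. Put $b_j=\operatorname{Im}\lambda_j$ and
$$\Lambda(v)=\max_j b_j\cdot v-\min_j b_j\cdot v,\qquad v\in\mathbb R^n.$$
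The *frequency width* of $f$ is $\Lambda=\mathbf E\,\Lambda(G)$. Throughout, $G$ is a standard Gaussian vector in $\mathbb R^n$.

We always have $\Lambda\le2\sqrt n\max_j|b_j|$. A sum of $k$ exponentials with real exponents has $m=k$ and $\Lambda=0$.

Let $Z(f)\subset\mathbb C^n$ be the complex zero set of $f$, and put
$$T_\varepsilon(f)=\{x\in\mathbb R^n:\ \operatorname{dist}(x,Z(f))<\varepsilon\},$$
the distance being Euclidean. This set contains the $\varepsilon$-neighborhood of the real zero set. Our main result is the following.

**Theorem 1.1.** *Let $f$ have order $m$ and frequency width $\Lambda$. For every convex body $K\subset\mathbb R^n$ and every $\varepsilon>0$,*
$$\operatorname{vol}\bigl(K\cap T_\varepsilon(f)\bigr)\le C\varepsilon\,\bigl(m\operatorname{area}(\partial K)+\Lambda\operatorname{vol}(K)\bigr),\tag{1.1}$$
*where one can take $C=6\cdot10^4$.*

For $n=1$ we put $\operatorname{area}(\partial K)=2$. No smoothness or genericity of the zero set is assumed. Both terms in (1.1) are necessary, as we show in Section 3.5.

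Let $Q=[0,1]^n$ and $V_\rho=\{x\in Q:|f(x)|\le\rho\}$. Denote by $M(\varepsilon,A)$ the least number of closed coordinate cubes of side $\varepsilon$ that cover $A$. Below, $C_1,C_2,C_3$ are absolute constants.

**Theorem 1.2.** *Put $D=C_1\sqrt n\,(nm+\Lambda)$. For $\rho\ge0$ and $0<\varepsilon\le1/n$,*
$$M(\varepsilon,V_\rho)\le D\,\varepsilon^{1-n}+\operatorname{vol}(V_{\sqrt2\rho})\,\varepsilon^{-n}.\tag{1.2}$$
*If $f$ is real on $\mathbb R^n$, then $V_{\sqrt2\rho}$ can be replaced by $V_\rho$. The same is true for every $f$ if $m$ is replaced by $m^2$ in $D$.*

**Corollary 1.** *Let $\Omega\subset Q$ be any set, possibly finite, such that*
$$\omega:=\sup_{0<\varepsilon\le1/n}\bigl(\varepsilon^nM(\varepsilon,\Omega)-D\varepsilon\bigr)>0.$$
*Then, with $R=\max_j\|\operatorname{Re}\lambda_j\|_{\ell^1}$,*
$$\sup_Q|f|\le\sqrt2\,e^{R}\left(\frac{C_2n}{\omega}\right)^{m-1}\sup_\Omega|f|.\tag{1.3}$$

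The next two statements concern real exponents. The second has no dependence on the degree.

**Corollary 2.** *Let all $\lambda_j$ be real, and let $X=a+\sigma G$ with $a\in\mathbb R^n$, $\sigma>0$. Then*
$$\mathbf P\bigl(X\in T_\varepsilon(f)\bigr)\le Cm\sqrt n\,\varepsilon/\sigma.$$
*If the $p_j$ are constants, this probability is also at most $Ck^{3/2}\varepsilon/\sigma$, in every dimension.*

**Corollary 3.** *Let $P$ be a nonzero complex polynomial in $n$ variables with $k$ monomials. For $0<\varepsilon\le1/4$,*
$$\operatorname{vol}\bigl(Q\cap T_\varepsilon(P)\bigr)\le C_3\,nk\,\varepsilon\log(1/\varepsilon).$$

These results are metric. They give no bound on the number of connected components of a zero set, and they do not settle Kushnirenko's question.

Descartes' rule and the Crofton formula bound the area of the real zero set. This is not enough for (1.1), since small components and components of lower dimension are missed by most lines. For example, if a real polynomial $q$ has $s$ positive roots, then $\sum_i q(e^{x_i})^2$ has $s^n$ isolated real zeros.

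We therefore look at the *complex* zeros of $f$ on real lines, which detect all these components. Their number cannot be bounded in terms of $m$: for large real $a$, the function $1+e^{at}$ has arbitrarily many zeros in the unit disc. The main step, Lemma 2.3, avoids counting them. It shows that the presence of a zero forces a definite variation of the argument along horizontal lines, however many other zeros lie nearby.

Theorem 1.1 is proved in Section 2. Section 3 contains the proofs of the remaining statements, followed by examples.

## 2. Proof of Theorem 1.1

### 2.1 Complex zeros on random lines

We use Pólya's inequality [11]:

*If a complex polynomial $at^s+\dots$ of degree $s\ge1$ is bounded in modulus by $B$ on a subset of $\mathbb R$ of measure $\ell>0$, then $|a|\le B(4/\ell)^s$.*

It is classical that a power series converging on sufficiently many lines converges in a ball; see Sibony and Wong [12]. The next lemma is a form of this principle with a constant independent of the dimension.

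**Lemma 2.1.** *Let $F$ be entire on $\mathbb C^n$, let $x\in\mathbb R^n$, and suppose that $\operatorname{dist}(x,Z(F))<\varepsilon$. Then, with probability at least $1/2$, the function $t\mapsto F(x+tG)$ has a complex zero with $|t|<16\varepsilon$.*

**Proof.** We may assume that $x=0$ and $F(0)\ne0$. Near the origin write $\log F=\sum_sP_s$, with $P_s$ homogeneous of degree $s$. Put $r=16\varepsilon$ and suppose that the assertion fails.

If $F(tv)\neq0$ for $|t|<r$, then $\sum_sP_s(v)t^s$ converges in this disc, so $\sup_s|P_s(v)|(r/2)^s<\infty$. Hence there are a number $B$ and a set $E\subset\mathbb R^n$ of Gaussian measure greater than $1/2$ such that
$$|P_s(v)|\le B(2/r)^s\qquad\text{for all }v\in E\text{ and all }s.$$

Fix a real unit vector $\theta$. By Fubini's theorem, there is $w\perp\theta$ for which $\{t\in\mathbb R:w+t\theta\in E\}$ has Gaussian measure greater than $1/2$. The Lebesgue measure of this set exceeds $\sqrt{2\pi}/2>1$. The coefficient of $t^s$ in $P_s(w+t\theta)$ is $P_s(\theta)$, so Pólya's inequality gives
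$$|P_s(\theta)|\le B(8/r)^s.$$

Now let $z=\xi+i\eta$, with $\xi,\eta$ real. The coefficient of $e^{-is\psi}$ in the trigonometric polynomial $P_s(\xi\cos\psi+\eta\sin\psi)$ equals $2^{-s}P_s(z)$. Since $|\xi\cos\psi+\eta\sin\psi|\le|z|$, we obtain
$$|P_s(z)|\le B\,(16|z|/r)^s.$$
Thus $\sum P_s$ converges locally uniformly in the ball $|z|<\varepsilon$. By the identity theorem, $F=\exp\sum P_s$ in this ball. So $F$ has no zeros there, a contradiction. ∎

### 2.2 An upper bound for the variation of the argument

For an entire function $g\not\equiv0$ of one variable, a compact interval $I$ and a real number $y$, put
$$\mathcal V(g;I,y)=\int_I\left|\operatorname{Im}\frac{g'}{g}(x+iy)\right|dx.$$
The following estimate and its proof by a complex form of Rolle's theorem are essentially due to Voorhoeve [14]. We include the argument to make clear that the real parts of the exponents do not enter.

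**Lemma 2.2.** *Let $g\not\equiv0$ satisfy $\prod_{l=1}^m(\frac d{dt}-\alpha_l)\,g=0$, where*
$$0=\operatorname{Im}\alpha_1\le\dots\le\operatorname{Im}\alpha_m=\beta.$$
*Then, for all but countably many $y$,*
$$\mathcal V(g;I,y)\le\pi(m-1)+\beta|I|.\tag{2.1}$$

**Proof.** We omit $I$ and $y$ from the notation. We first show that if $h$ and $h'$ have no zeros on $I+iy$, then
$$\mathcal V(h)\le\mathcal V(h')+\pi.\tag{2.2}$$

Put $w=h'/h$. If $\operatorname{Im}w$ vanishes identically on the segment, there is nothing to prove. Otherwise it has finitely many zeros there. The function $a(x)=|\operatorname{Arg}w(x+iy)|$ is Lipschitz and takes values in $[0,\pi]$. Away from those zeros,
$$a'=\operatorname{sign}(\operatorname{Im}w)\,\operatorname{Im}(w'/w).$$
Since $w=h''/h'-w'/w$, it follows that $|\operatorname{Im}w|\le|\operatorname{Im}(h''/h')|-a'$ almost everywhere. Integration gives (2.2).

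Now define
$$g_1=e^{-\alpha_1t}g,\qquad g_{l+1}=e^{-(\alpha_{l+1}-\alpha_l)t}g_l'.$$
The differential equation says that $g_m'\equiv0$. Let $L\le m$ be the first index with $g_L'\equiv0$. Exclude the countably many $y$ for which one of $g_1,\dots,g_L$ has a zero on $\mathbb R+iy$.

We have $\mathcal V(g)=\mathcal V(g_1)$ and $\mathcal V(g_L)=0$. For $l<L$, inequality (2.2) gives
$$\mathcal V(g_l)\le\mathcal V(g_{l+1})+(\operatorname{Im}\alpha_{l+1}-\operatorname{Im}\alpha_l)|I|+\pi.$$
Summing over $l$ proves (2.1). ∎

### 2.3 A lower bound near a zero

The next lemma holds for all entire functions. It requires no bound on the growth or on the number of zeros.

**Lemma 2.3.** *Let $g\not\equiv0$ be entire, with a zero in the square $|x|\le1$, $|y|\le1$. Then*
$$W:=\int_{-2}^{2}\int_{-5}^{5}\left|\operatorname{Im}\frac{g'}{g}(x+iy)\right|dx\,dy\ \ge\ \frac1{33}.\tag{2.3}$$

**Proof.** We may assume that $W\le1$. Zeros are counted with multiplicity. For a closed interval $J$, let $N(J)$ be the number of zeros in $J\times[-1,1]$, and let $3J$ be the concentric interval of three times the length.

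*Step 1: choice of an interval.* Start with $J_0=[-1,1]$. Suppose that $J_i$ has half-length $2^{-i}$ and that $N(3J_i)>24N(J_i)$. Divide $3J_i$ into six equal closed intervals. One of them, which we call $J_{i+1}$, satisfies $N(J_{i+1})>4N(J_i)$.

The center of $J_i$ has modulus at most $5(1-2^{-i})$, so $3J_i\subset[-5,5]$. Also $N(J_i)\ge4^i$. Since $N([-5,5])$ is finite, the process stops. We obtain an interval $J$, of half-length $r$, such that $N:=N(J)\geq 1$ satisfies
$$3J\subset[-5,5],\qquad N(3J)\le24N,\qquad r^{-2}\le N.\tag{2.4}$$

*Step 2: averaging in $x$.* Choose a smooth function $0\le\varphi\le1$, supported in $3J$ and equal to $1$ on $J$, with $|\varphi''|\le2r^{-2}$.

The function $u=\log|g|$ belongs to $W^{1,1}_{\rm loc}$ and satisfies
$$u_y=-\operatorname{Im}(g'/g),\qquad \Delta u=2\pi\sum_j\delta_{x_j+iy_j},$$
where the sum runs over the zeros of $g$. Put
$$A(y)=\int\varphi(x)u_y(x,y)\,dx,\qquad q(y)=\int\varphi''(x)u(x,y)\,dx.$$
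Then $\int_{-2}^2|A|\le W$. In the sense of distributions on $(-2,2)$,
$$A'=2\pi\sum_j\varphi(x_j)\,\delta_{y_j}-q.\tag{2.5}$$
We take for $A$ its right-continuous representative.

The function $q$ is absolutely continuous, with $q'=\int\varphi''u_y\,dx$. By (2.4), its oscillation on $(-2,2)$ is at most $2r^{-2}W\le2N$.

*Step 3: an upper bound for $q$.* Since $\int_{-2}^2|A|\le1$, there are $y_-\in[-1,-\frac12]$ and $y_+\in[\frac12,1]$ with $|A(y_\pm)|\le3$. Integrating (2.5) between these points gives
$$\int_{y_-}^{y_+}q\le2\pi N(3J)+6\le48\pi N+6.$$
As $y_+-y_-\ge1$, we have $q\le48\pi N+6$ at some point. Therefore
$$q\le48\pi N+6+2N\le160N\qquad\text{on }(-2,2).\tag{2.6}$$

*Step 4: the jumps of $A$.* Put $\tau=\pi/(160N)<1$. Let $\nu(y)$ be the number of zeros in $J\times[-1,1]$ whose ordinates lie in $(y,y+\tau]$.

All the point masses in (2.5) are nonnegative, and each zero counted by $\nu$ contributes $2\pi$. By (2.6), for $-2<y<2-\tau$,
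$$A(y+\tau)-A(y)\ge2\pi\nu(y)-\pi.$$
Since $\nu(y)$ is a nonnegative integer, this implies
$$|A(y+\tau)|+|A(y)|\ge\pi\nu(y).$$
The integral of $\nu$ over $(-2,2-\tau)$ equals $\tau N$. Hence $2W\ge\pi\tau N=\pi^2/160$, which proves (2.3). ∎

### 2.4 Tubes in one and several variables

**Proposition 2.1.** *Let $g\not\equiv0$ satisfy $\prod_{l=1}^m(\frac d{dt}-\alpha_l)\,g=0$, and put $\beta=\max_l\operatorname{Im}\alpha_l-\min_l\operatorname{Im}\alpha_l$. For every compact interval $I$ and every $\delta>0$,*
$$|I\cap T_\delta(g)|\le1320\,\delta\,(\pi m+\beta|I|).\tag{2.7}$$
*In particular, if $\beta=0$, then $|T_\delta(g)|\le1320\pi m\delta$.*

**Proof.** Multiplying $g$ by an exponential does not change its zeros. After reordering the $\alpha_l$, we may therefore assume the normalization of Lemma 2.2. We may also assume that $\beta\delta\le\pi/10$, since otherwise the right side of (2.7) exceeds $|I|$.

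For $t\in T_\delta(g)$, Lemma 2.3 applied to $\zeta\mapsto g(t+\delta\zeta)$ gives
$$\int_{-2\delta}^{2\delta}\mathcal V\bigl(g;[t-5\delta,t+5\delta],y\bigr)\,dy\ge\frac\delta{33}.$$
Integrate this over $t\in I\cap T_\delta(g)$, and let $I^+$ be the closed $5\delta$-neighborhood of $I$. By Fubini's theorem and Lemma 2.2,
$$\frac\delta{33}\,|I\cap T_\delta(g)|\le10\delta\int_{-2\delta}^{2\delta}\mathcal V(g;I^+,y)\,dy\le40\delta^2\bigl(\pi(m-1)+\beta|I|+10\beta\delta\bigr).$$
Since $10\beta\delta\le\pi$, this is (2.7). ∎

**Proof of Theorem 1.1.** Put $\delta=16\varepsilon$. For $v\in\mathbb R^n$ let
$$B_v=\{x\in\mathbb R^n:\ f(x+tv)=0\text{ for some }t\in\mathbb C,\ |t|<\delta\}.$$
The set of pairs $(x,v)$ with $x\in B_v$ is a countable union of closed sets, so it is measurable. Lemma 2.1 states that
$$\mathbf 1_{T_\varepsilon(f)}(x)\le2\,\mathbf P(x\in B_G).\tag{2.8}$$

Fix $v\ne0$ and write $x=w+tv$ with $w\perp v$, so that $dx=|v|\,dw\,dt$. The real zero set of $f$ has measure zero. Hence, for almost every $w$, the function $g(t)=f(w+tv)$ is not identically zero.

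This function satisfies the hypothesis of Proposition 2.1 with $\beta=\Lambda(v)$. The $\alpha_l$ are the numbers $\lambda_j\cdot v$, each repeated $\deg p_j+1$ times. Moreover, $w+tv\in B_v$ exactly when $t\in T_\delta(g)$.

Apply (2.7) to the interval $\{t:w+tv\in K\}$ and integrate over the orthogonal projection $K_v$ of $K$ onto $v^\perp$. This gives
$$\operatorname{vol}(K\cap B_v)\le1320\,\delta\,\bigl(\pi m\,|v|\operatorname{vol}_{n-1}(K_v)+\Lambda(v)\operatorname{vol}(K)\bigr).$$
If $\mathbf n$ is the outer unit normal to $\partial K$, then
$$|v|\operatorname{vol}_{n-1}(K_v)=\tfrac12\int_{\partial K}|v\cdot\mathbf n|.$$
For $v=G$, the expectation of this quantity is $\operatorname{area}(\partial K)/\sqrt{2\pi}$. Integrating (2.8) over $K$, we conclude that
$$\operatorname{vol}(K\cap T_\varepsilon(f))\le42240\,\varepsilon\,\bigl(\sqrt{\pi/2}\;m\operatorname{area}(\partial K)+\Lambda\operatorname{vol}(K)\bigr).$$
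Since $42240\sqrt{\pi/2}<6\cdot10^4$, the theorem follows. ∎

## 3. Consequences and examples

### 3.1 Covering numbers of sub-level sets

**Proof of Theorem 1.2.** Multiplication by $e^{-ib_1\cdot x}$ changes neither $|f|$ on $\mathbb R^n$ nor $\Lambda$. So we may assume that $b_1=0$, and then $|b_j\cdot v|\le\Lambda(v)$ for all $j$ and $v$.

Consider the four functions $\pm\operatorname{Re}f-\rho$ and $\pm\operatorname{Im}f-\rho$ on $\mathbb R^n$. Each is either identically zero or an exponential polynomial of order at most $2m+1$ and frequency width at most $2\Lambda$. Let $V'$ be the subset of $Q$ where all four are nonpositive. Then
$$V_\rho\subset V'\subset V_{\sqrt2\rho}.$$

Cover $Q$ by $\lceil1/\varepsilon\rceil^n$ cubes of the grid $\varepsilon\mathbb Z^n$. The cubes that meet $V'$ are of three kinds.

1. Cubes not contained in $Q$. There are at most $n(1+1/\varepsilon)^{n-1}\le e\,n\,\varepsilon^{1-n}$ of them.
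2. Cubes contained in $V'$. There are at most $\operatorname{vol}(V')\,\varepsilon^{-n}$ of them.
3. The remaining cubes. On each of these, one of the four functions takes both a positive and a nonpositive value. The cube therefore lies in the tube $T_{2\sqrt n\varepsilon}$ of that function.

By Theorem 1.1 with $K=Q$, the number of cubes of the third kind is at most
$$4C\cdot2\sqrt n\,\bigl(2n(2m+1)+2\Lambda\bigr)\,\varepsilon^{1-n}.$$
Adding the three bounds gives (1.2).

If $f$ is real, the set of the $b_j$ is symmetric and no normalization is needed. We then use the two functions $\pm f-\rho$, for which $V'=V_\rho$.

For arbitrary $f$ we can instead use the single function $|f|^2-\rho^2$. It has order at most $m^2+1$ and frequency width at most $2\Lambda$, and again $V'=V_\rho$. ∎

Taking $\rho=0$ bounds the number of separated zeros. For $\varepsilon\le1/n$, a set of zeros of $f$ in $Q$ with mutual $\ell^\infty$-distances greater than $\varepsilon$ has at most $D\varepsilon^{1-n}$ points.

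### 3.2 The Turán–Nazarov inequality on discrete sets

We use Nazarov's theorem [10]:

*There is an absolute constant $C_2\ge1$ with the following property. If $g(t)=\sum_{l=1}^mc_le^{\alpha_lt}$ with complex $c_l,\alpha_l$, and $E$ is a subset of positive measure of an interval $I$, then*
$$\sup_I|g|\le e^{|I|\max_l|\operatorname{Re}\alpha_l|}\left(\frac{C_2|I|}{|E|}\right)^{m-1}\sup_E|g|.\tag{3.1}$$

By letting exponents coalesce, (3.1) extends to exponential polynomials of order at most $m$.

The passage from a covering bound to an inequality on discrete sets is due to Yomdin [16] and was also used in [5]. The reduction to rays is that of Brudnyi and Ganzburg [3].

**Proof of Corollary 1.** Put $\rho=\sup_\Omega|f|$ and $E=V_{\sqrt2\rho}$. Since $\Omega\subset V_\rho$, Theorem 1.2 gives $\operatorname{vol}(E)\ge\omega$.

Let $|f|$ attain its maximum on $Q$ at $x_0$. For a unit vector $\theta$, let $L(\theta)$ and $l(\theta)$ be the lengths of the intersections of the ray $x_0+\mathbb R_+\theta$ with $Q$ and with $E$. In polar coordinates,
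$$\omega\le\operatorname{vol}(E)\le\int L^{n-1}l\,d\theta,\qquad\int L^n\,d\theta=n.$$
Hence $l(\theta)\ge\omega L(\theta)/n>0$ for some $\theta$.

Apply (3.1) on the corresponding segment. Since $|\operatorname{Re}\lambda_j\cdot(x-x_0)|\le R$ for $x\in Q$, we obtain (1.3). ∎

### 3.3 Gaussian measure

**Proof of Corollary 2.** After a translation and a dilation we may assume that $a=0$ and $\sigma=1$. Take $X$ independent of the random direction in (2.8).

Fix $v\ne0$ and write $X=w+tv$ with $w\perp v$. Conditionally on $w$, the density of $t$ is at most $|v|/\sqrt{2\pi}$. Proposition 2.1 with $\beta=0$ gives
$$\mathbf P(X\in B_v)\le1320\pi m\cdot16\varepsilon\cdot\frac{|v|}{\sqrt{2\pi}}.$$
The first assertion now follows from (2.8) and $\mathbf E|G|\le\sqrt n$.

If the $p_j$ are constants, then $e^{-\lambda_1\cdot z}f(z)$ depends only on the orthogonal projection of $z$ onto the span of the real vectors $\lambda_j-\lambda_1$. The same is true of the distance to $Z(f)$. This span has dimension at most $k-1$, and we apply the first assertion there. ∎

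For instance, a signed combination $\sum_{j=1}^kc_j\exp(-\gamma|x-a_j|^2)$ of Gaussian kernels has the same real zeros as a sum of $k$ real exponentials. If it is not identically zero, a standard Gaussian point lies within $\varepsilon$ of its zero set with probability at most $Ck^{3/2}\varepsilon$. This holds for all weights, centers and $\gamma>0$.

### 3.4 Sparse polynomials

The substitution $x_i=e^{s_i}$ turns $P$ into a sum $f(s)$ of $k$ exponentials with real exponents. In the coordinates $s$, Theorem 1.1 applies directly. In the coordinates $x$, we let the distribution of the random direction depend on the point.

**Proof of Corollary 3.** The points of $Q$ having a coordinate less than $2\varepsilon$ form a set of volume at most $2n\varepsilon$. So consider $x\in[2\varepsilon,1]^n$ with a zero $z$ of $P$ satisfying $|z-x|<\varepsilon$.

We can write $z_i=x_ie^{\zeta_i/x_i}$ with $|\zeta_i|\le2|z_i-x_i|$. Apply Lemma 2.1 at the origin to the entire function
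$$\zeta\mapsto P(x_1e^{\zeta_1/x_1},\dots,x_ne^{\zeta_n/x_n}).$$
Put $s_i=\log x_i$ and $v_i=G_i/x_i$. We find that $s\in B_v$ with probability at least $1/2$, where $B_v$ is defined as in Section 2.4 with $\delta=32\varepsilon$.

Under the map $(x,G)\mapsto(s,v)$, the product of Lebesgue measure on $[2\varepsilon,1]^n$ and Gaussian measure becomes the measure with density
$$H(s,v)=\prod_{i=1}^nh(s_i,v_i),\qquad h(s_i,v_i)=\frac{e^{2s_i}}{\sqrt{2\pi}}\exp\left(-\tfrac12e^{2s_i}v_i^2\right)\mathbf 1_{[\log2\varepsilon,\,0]}(s_i).$$
Consequently,
$$\operatorname{vol}(Q\cap T_\varepsilon(P))\le2n\varepsilon+2\int\!\!\int_{B_v}H(s,v)\,ds\,dv.\tag{3.2}$$

Fix $v\neq0$. On almost every line $w+tv$, Proposition 2.1 shows that $B_v$ has $t$-measure at most $1320\pi k\delta$. The maximum of $H$ on this line is at most half its total variation along the line. Integrating over the lines gives
$$2\int_{B_v}H\,ds\le1320\pi k\delta\sum_i|v_i|\int|\partial_{s_i}H|\,ds,\tag{3.3}$$
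where the derivatives are understood as measures.

Inside its interval of support, $\partial_{s_i}h=(2-e^{2s_i}v_i^2)h$, and $h$ has a jump at each endpoint. Therefore
$$\int\!\!\int|v_i|\,|\partial_{s_i}h|\,ds_i\,dv_i=\mathbf E\bigl|G_1(2-G_1^2)\bigr|\,\log\frac1{2\varepsilon}+2\,\mathbf E|G_1|\le4\log\frac1\varepsilon.$$
Each of the other factors of $H$ has integral at most $1$. Integrating (3.3) in $v$ and substituting into (3.2) completes the proof. ∎

### 3.5 Sharpness

**Example 1.** Let
$$f(x)=\prod_{j=1}^{m-1}\bigl(e^{x_1}-e^{j/m}\bigr).$$
This function has order $m$ and $\Lambda=0$, and it vanishes on the hyperplanes $x_1=j/m$. For $K=[0,1]\times[0,L]^{n-1}$ and $\varepsilon<1/(2m)$,
$$\operatorname{vol}(K\cap T_\varepsilon(f))=2(m-1)\varepsilon L^{n-1}.$$
As $L\to\infty$, this is asymptotic to $(m-1)\varepsilon\operatorname{area}(\partial K)$. So the first term of (1.1) is sharp up to an absolute constant, in every dimension.

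**Example 2.** Let $f(x)=\sin bx_1$ with $b>0$. Then $m=2$ and $\Lambda=2b\sqrt{2/\pi}$. For $\varepsilon b<\pi/2$, the set $T_\varepsilon(f)$ has density $2\varepsilon b/\pi$. Taking for $K$ a large cube shows that the second term of (1.1) is sharp as well.

The real zero sets of these two functions in $Q$ have volume zero. For small $\varepsilon$, their covering numbers are of order $m\varepsilon^{1-n}$ and, when $b$ is large, $\Lambda\varepsilon^{1-n}$. No inequality of the form (1.3) holds on these sets. Thus, in each fixed dimension, the dependence of $D$ on $m$ and $\Lambda$ in (1.2) and in Corollary 1 is optimal. We do not claim that the powers of $n$ in Theorem 1.2 and Corollary 2, or the logarithm in Corollary 3, are necessary.
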